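\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Concentration and entropy of stationary measures]
{Concentration and Entropy of Stationary Measures: A Proof by Two Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Li and Yi on dissipative
differential equations perturbed by white noise of size $\epsilon$: the
concentration of stationary measures at distance $\epsilon$ from the attractor,
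the two-sided bound on the mean square displacement, and the entropy-dimension
inequality. The Fokker-Planck equation is used twice, each time with one
explicit test function. Neither the level set method nor any regularity of the
stationary density is needed.
\end{abstract}

\maketitle

\section{Introduction}

Degeneracy, complexity and robustness of a biological network can be quantified
through its response to weak noise. For this purpose one has to know how far
the noise spreads the state of the network around its attractor. The model
considered by Li and Yi \cite{LY} is a system
\begin{equation}\label{ODE}
x'=f(x),\qquad x\in\R^n,
\end{equation}
with a global attractor $\cA$, together with its perturbation
\begin{equation}\label{SDE}
\mathrm dX=f(X)\dd t+\epsilon\sigma(X)\dd B_t,\qquad 0<\epsilon<\epsilon^*.
\end{equation}
Here $B_t$ is a Brownian motion, $f$ and $\sigma$ are $C^1$, $\sigma$ is
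bounded, and $A=\sigma\sigma^\top$ is positive definite at each point. We write
$\mu_\epsilon$ for the stationary measure and set
\[
\rho(x)=\dist(x,\cA),\qquad V(\epsilon)=\int_{\R^n}\rho^2\dd\mu_\epsilon .
\]

Large deviation theory \cite{FW} describes $\mu_\epsilon$ at a fixed distance
from $\cA$. Li and Yi reached distances of order $\epsilon$. Under the
hypotheses {\bf H$^0$)} and {\bf H$^1$)} recalled in Section~\ref{conc}, their
main results are the following, and we prove all of them.

\begin{enumerate}
\item[a)] {\em Concentration} (Theorem~\ref{upper} and Corollary~\ref{shell}).
For each $\delta>0$ there is an $M$ with
$\mu_\epsilon(\rho\le M\epsilon)\ge1-\delta$ for all small $\epsilon$. For each
$\alpha\in(0,1)$,
\[
\lim_{\epsilon\to0}
\mu_\epsilon(\epsilon^{1+\alpha}\le\rho\le\epsilon^{1-\alpha})=1.
\]
\item[b)] {\em Mean square displacement} (Theorem~\ref{upper} and
Corollary~\ref{shell}). There are $V_1,V_2>0$ with
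$V_1\epsilon^2\le V(\epsilon)\le V_2\epsilon^2$ for all small $\epsilon$.
\item[c)] {\em Entropy and dimension} (Theorem~\ref{entropy}). If $\cA$ is a
regular set of Minkowski dimension $d$, then the differential entropy satisfies
\[
\liminf_{\epsilon\to0}\frac{\cH(\mu_\epsilon)}{\log\epsilon}\ge n-d .
\]
\end{enumerate}

The proof in \cite{LY} uses the level set method of Huang, Ji, Liu and Yi
\cite{HJLY}, that is, an integral identity on sublevel sets, a derivative
formula, and the exponential measure estimates that follow from them. Part a)
comes from two differential inequalities, part b) from further estimates on
level sets, and part c) from splitting the entropy integral into three regions.
Ji, Shen and Yi \cite{JSY} later obtained concentration estimates, entropy
bounds and entropy-dimension inequalities by constructing sequences of Lyapunov
and anti-Lyapunov functions. They also treat Gaussian-like tails and repellers,
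which we do not consider.

We begin instead with the upper bound in b), which follows by inserting one
fixed function into the definition of a stationary measure. Chebyshev's
inequality turns this bound into the first half of a), and Gibbs' inequality
turns it into c). The two remaining assertions say that $\mu_\epsilon$ does not
lie too close to $\cA$. Both follow from a second test function, the mollified
distance to $\cA$. A reader interested only in c) may skip
Section~\ref{below}.

Several ingredients are known. Bounding a stationary moment by a Lyapunov test
function is classical. See Glynn and Zeevi \cite{GZ}, and see \cite{ABB} for
small noise moment bounds near hyperbolic equilibria. The geometric facts that
we extract from {\bf H$^0$)} are weak forms of results of Rebjock and Boumal
\cite{RB} on $C^2$ functions with quadratic growth, and we prove them directly.
The second test function imitates Tanaka's formula \cite[Chapter VI]{RY}, and
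the bound on its drift is a commutator estimate in the spirit of \cite{DL}.
The use of Gibbs' inequality is the usual maximum entropy argument
\cite[Chapter 12]{CT}. Two supplementary results of \cite{LY}, a criterion for
{\bf H$^1$)} and a condition for equality in c), are not revisited here.

Section~\ref{prelim} contains the definitions. We prove a) and b) in
Section~\ref{conc}, and c) in Section~\ref{ent}.

\section{Preliminary}\label{prelim}

\subsection{Attractor and isolating neighborhood}
Let $\varphi^t$ be the local flow of \eqref{ODE}. The {\em global attractor}
$\cA$ is the nonempty compact set that attracts all bounded sets and satisfies
$\varphi^t(\cA)=\cA$ for $t\in\R$. An {\em isolating neighborhood} is a
bounded, connected, open set $\cN\supset\cA$ with $C^2$ boundary, whose
$\omega$-limit set is $\cA$ and whose outward normal $\nu$ satisfies
$f\cdot\nu<0$ on $\partial\cN$. We write $B(\cA,r)=\{\rho\le r\}$, and $m$
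denotes Lebesgue measure.

\subsection{Stationary measures}
The generator of \eqref{SDE} is
\[
\cL_\epsilon h=\tfrac12\epsilon^2\tr(AD^2h)+f\cdot\nabla h .
\]
A Borel probability measure $\mu_\epsilon$ is a {\em stationary measure} of the
Fokker-Planck equation if
\begin{equation}\label{stat}
\int_{\R^n}\cL_\epsilon h\dd\mu_\epsilon=0
\end{equation}
for all $h\in C_c^\infty(\R^n)$. By mollification, \eqref{stat} then holds for
all $h\in C_c^2(\R^n)$. Under our assumptions on $f$ and $A$, every stationary
measure has a density $u_\epsilon$ \cite{BKR}. This fact is needed only to
define the entropy.

\section{Concentration of stationary measures}\label{conc}

From now on we assume the two hypotheses of \cite{LY}.

\begin{itemize}
\item[{\bf H$^0$)}] The global attractor $\cA$ has an isolating neighborhood
$\cN$ and a strong Lyapunov function of quadratic growth. This is a function
$W\in C^2(\cN)$, vanishing on $\cA$, such that for some $\gamma_0,L_1>0$,
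\[
\nabla W\ne0,\quad f\cdot\nabla W\le-\gamma_0|\nabla W|^2,\quad
W\ge L_1\rho^2\qquad\text{in }\cN\setminus\cA .
\]
\item[{\bf H$^1$)}] There is a unique stationary measure $\mu_\epsilon$ for each
$\epsilon$, and $\mu_\epsilon(\R^n\setminus\cN)=o(\epsilon^2)$ as
$\epsilon\to0$. For some $p,R_0>0$,
\[
\mu_\epsilon(|x|>s)\le e^{-s^p/\epsilon^2},\qquad
s>R_0,\quad 0<\epsilon<\epsilon^*.
\]
\end{itemize}

\begin{rem}
1) That $W$ is $C^2$ and vanishes on $\cA$ is understood in \cite{LY}; see
Lemma~3.2 there. The vanishing cannot be omitted. For $f(x)=-x^3$, $\sigma=1$
and $\cN=(-1,1)$, the function $W=1+x^4$ meets the other requirements, but
$u_\epsilon$ is proportional to $e^{-x^4/(2\epsilon^2)}$ and $V(\epsilon)$ is
of order $\epsilon$.

2) We never use that $\cA$ attracts globally. The proofs apply unchanged to a
local attractor, such as a limit cycle, for which the remaining hypotheses
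hold.
\end{rem}

The letters $c,C$ denote positive constants that depend only on the system and
on the data in the hypotheses. Each $y\in\cA$ minimizes $W$, so
$\nabla W(y)=0$ and $H_y:=D^2W(y)$ is positive semidefinite. By Taylor's
formula,
\begin{equation}\label{taylor}
W(y+z)=\tfrac12z\cdot H_yz+o(|z|^2),\qquad \nabla W(y+z)=H_yz+o(|z|)
\end{equation}
as $z\to0$, uniformly for $y$ in the compact set $\cA$.

\subsection{Upper bounds}\label{above}
The first test function is $W$, modified near $\partial\cN$ so that it extends
to $\R^n$.

\begin{lem}\label{U}
There is a $U\in C^2_c(\R^n)$ with $f\cdot\nabla U\le-c\rho^2$ in $\cN$.
\end{lem}

\begin{proof}
Let $y\in\cA$ be nearest to $x$. By \eqref{taylor},
\[
(x-y)\cdot\nabla W(x)=2W(x)+o(\rho(x)^2)\ge L_1\rho(x)^2
\]
when $\rho(x)$ is small. Hence $|\nabla W|\ge L_1\rho$ near $\cA$. Since
$\nabla W\ne0$ off $\cA$, an inequality $f\cdot\nabla W\le-c\rho^2$ holds on
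any fixed compact subset of $\cN$.

Take a defining function $b\in C^2(\R^n)$ of $\cN$. Thus $\cN=\{b<0\}$, and
$\nabla b$ is a positive multiple of $\nu$ on $\partial\cN$. For a small
$\eta>0$ we have $f\cdot\nabla b\le-\eta$ on $\{-2\eta\le b<0\}$. Choose
$\chi\in C_c^\infty(\cN)$ equal to $1$ near $\{b\le-\eta\}$, and put
\[
U=\chi W+K\max\{b+2\eta,0\}^3,\qquad K>0.
\]
On $\{b\le-\eta\}$ we have $f\cdot\nabla U\le f\cdot\nabla W\le-c\rho^2$. On
the rest of the bounded set $\cN$ we have
$f\cdot\nabla U\le\sup|f\cdot\nabla(\chi W)|-3K\eta^3\le-\rho^2$ if $K$ is
large. Finally, multiply $U$ by a cut-off function equal to $1$ near
$\overline{\cN}$.
\end{proof}

\begin{thm}\label{upper}
There are $V_2,\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$ and
$M>0$,
\[
V(\epsilon)\le V_2\epsilon^2
\qquad\text{and}\qquad
\mu_\epsilon(\rho>M\epsilon)\le V_2/M^2 .
\]
\end{thm}

\begin{proof}
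Both $\tr(AD^2U)$ and $f\cdot\nabla U$ are bounded, so \eqref{stat} with $h=U$
gives
\[
c\int_{\cN}\rho^2\dd\mu_\epsilon
\le C\epsilon^2+C\mu_\epsilon(\R^n\setminus\cN)=O(\epsilon^2).
\]
Fix $R>R_0$ with $\cA\subset\{|x|\le R\}$. Then $\rho(x)\le2\max\{R,|x|\}$, and
{\bf H$^1$)} gives
\[
\int_{\R^n\setminus\cN}\rho^2\dd\mu_\epsilon
\le4R^2\mu_\epsilon(\R^n\setminus\cN)
+8\int_R^\infty se^{-s^p/\epsilon^2}\dd s=O(\epsilon^2).
\]
For the last integral we used $e^{-a}\le k!\,a^{-k}$ with an integer $k>2/p$.
Adding the two estimates proves the first bound. The second is Chebyshev's
inequality.
\end{proof}

By the Cauchy-Schwarz inequality, we also have
\begin{equation}\label{first}
\int_{\R^n}\rho\dd\mu_\epsilon\le\sqrt{V_2}\,\epsilon,\qquad
\epsilon<\epsilon_0 .
\end{equation}

\subsection{Lower bounds}\label{below}
We first observe that $W$ is nowhere flat on $\cA$.

\begin{lem}\label{nonzero}
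$H_y\ne0$ for every $y\in\cA$.
\end{lem}

\begin{proof}
Let $y$ belong to the compact set $Y=\{y\in\cA:H_y=0\}$. Then
$\|D^2W\|\le L_1$ near $y$. For $x$ close to $y$, Taylor's formula at a point
of $\cA$ nearest to $x$ gives
$L_1\rho(x)^2\le W(x)\le\frac12L_1\rho(x)^2$, so $x\in\cA$. Thus an open ball
around $y$ lies in $\cA$. As $W$ vanishes on this ball, the ball lies in $Y$.
So $Y$ is both open and compact in $\R^n$, and hence empty.
\end{proof}

Let $g$ be the standard Gaussian density on $\R^n$. For $r>0$ put
\[
h_r(x)=\int\rho(x+rz)g(z)\dd z,\qquad J_r=r\tr(AD^2h_r).
\]
The function $h_r$ is smooth, and
\begin{equation}\label{hess}
rD^2h_r(x)=\int\frac{\rho(x+rz)}{r}\,D^2g(z)\dd z .
\end{equation}
Since $\rho$ is $1$-Lipschitz and $\int D^2g=0$, we have
\begin{equation}\label{crude}
0\le h_r\le\rho+Cr,\qquad|\nabla h_r|\le1,\qquad|J_r|\le C .
\end{equation}
The next lemma says that near $\cA$ the drift has little effect on $h_r$,
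while the diffusion increases it.

\begin{lem}\label{h}
{\rm i)} $|f\cdot\nabla h_r|\le C(\rho+r)$ in $\cN$.

{\rm ii)} For every $M>0$,
$\displaystyle\liminf_{r\to0}\ \inf_{\{\rho\le Mr\}}J_r>0$.
\end{lem}

\begin{proof}
i) Let $x\in\cN$. For almost every $z$, the function $\rho$ is differentiable
at $w=x+rz$. If $y\in\cA$ is nearest to $w$, then $\nabla\rho(w)$ equals
$(w-y)/|w-y|$, or $0$ when $w\in\cA$. By invariance of $\cA$, the function
$t\mapsto|w-\varphi^t(y)|^2$ has a minimum at $t=0$. Therefore
$f(y)\cdot\nabla\rho(w)=0$. As $f$ is Lipschitz on bounded sets,
\[
|f(x)\cdot\nabla\rho(w)|\le|f(x)-f(y)|\le C|x-y|\le C(\rho(x)+2r|z|).
\]
Integration against $g(z)\dd z$ proves i).

ii) Let $r_k\to0$ and $\rho(x_k)\le Mr_k$. It suffices to find a subsequence
along which $J_{r_k}(x_k)$ has a positive limit. Let $y_k\in\cA$ be nearest to
$x_k$. We may assume that $y_k\to y$ and $(y_k-x_k)/r_k\to v$. By
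\eqref{taylor},
\[
W_k(z):=r_k^{-2}W(x_k+r_kz)\longrightarrow\tfrac12(z-v)\cdot H_y(z-v)
\]
locally uniformly. The limit vanishes exactly on the affine subspace
$E=v+\ker H_y$, and $E\ne\R^n$ by Lemma~\ref{nonzero}.

The function $\rho_k(z)=\rho(x_k+r_kz)/r_k$ is the distance from $z$ to
$\cA_k=(\cA-x_k)/r_k$. We claim that it tends to $\psi(z)=\dist(z,E)$. On $E$
we have $L_1\rho_k^2\le W_k\to0$, which gives $\limsup\rho_k(z)\le\psi(z)$ by
the triangle inequality. Conversely, points of $\cA_k$ nearest to $z$ form a
bounded sequence of zeros of the $W_k$. They can accumulate only on $E$, which
gives $\liminf\rho_k(z)\ge\psi(z)$.

Since $\rho_k(z)\le M+|z|$, dominated convergence in \eqref{hess} yields
\[
J_{r_k}(x_k)\to\tr(A(y)S),\qquad S=\int\psi\,D^2g\dd z .
\]
For a unit vector $e$, one integration by parts shows that
\[
e\cdot Se=\int_{e^\perp}\int_0^\infty
\big[\partial_e\psi(w+se)-\partial_e\psi(w-se)\big]\,s\,g(w+se)\dd s\dd w .
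\]
The bracket is nonnegative because $\psi$ is convex. If $e$ is normal to $E$,
it tends to $2$ as $s\to\infty$. Thus $S$ is positive semidefinite and nonzero.
As $A(y)$ is positive definite, $\tr(A(y)S)>0$.
\end{proof}

\begin{thm}\label{lower}
There is a constant $C$ such that
\[
\limsup_{\epsilon\to0}\mu_\epsilon(\rho\le t\epsilon)\le Ct,\qquad 0<t\le1 .
\]
\end{thm}

\begin{proof}
Fix $\chi\in C_c^\infty(\cN)$ with $0\le\chi\le1$ and $\chi=1$ near $\cA$. Let
$\epsilon<\min\{\epsilon_0,1\}$ and $r=t\epsilon$. Then
\[
\cL_\epsilon(\chi h_r)=\frac{\epsilon}{2t}\,\chi J_r+\chi f\cdot\nabla h_r
+\big(h_r\cL_\epsilon\chi+\epsilon^2A\nabla\chi\cdot\nabla h_r\big).
\]
The term in parentheses is uniformly bounded by \eqref{crude}, and it vanishes
on a fixed neighborhood of $\cA$. Its absolute value is therefore at most
$C\rho$. By \eqref{stat}, Lemma~\ref{h}~i) and \eqref{first},
\[
\int\chi J_r\dd\mu_\epsilon
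\le\frac{Ct}{\epsilon}\int(\rho+r)\dd\mu_\epsilon\le Ct .
\]
Now apply Lemma~\ref{h}~ii) with $M=1$ and with $M=t^{-3/2}$. Once $\epsilon$
is small, depending on $t$, we have $\chi J_r\ge c$ on $\{\rho\le t\epsilon\}$,
with $c$ independent of $t$, and $\chi J_r\ge0$ on
$\{\rho\le t^{-1/2}\epsilon\}$. Elsewhere $\chi J_r\ge-C$. Hence
\[
c\,\mu_\epsilon(\rho\le t\epsilon)
\le Ct+C\mu_\epsilon(\rho>t^{-1/2}\epsilon)\le C(1+V_2)t
\]
by Theorem~\ref{upper}.
\end{proof}

\begin{cor}\label{shell}
There is a $V_1>0$ with $V(\epsilon)\ge V_1\epsilon^2$ for all small
$\epsilon$. For every $\alpha\in(0,1)$,
$\mu_\epsilon(\epsilon^{1+\alpha}\le\rho\le\epsilon^{1-\alpha})\to1$ as
$\epsilon\to0$.
\end{cor}

\begin{proof}
Take $t$ with $Ct<\frac12$ in Theorem~\ref{lower}. For small $\epsilon$,
$V(\epsilon)\ge t^2\epsilon^2\mu_\epsilon(\rho>t\epsilon)
\ge\frac12t^2\epsilon^2$.

For each fixed $t$ we eventually have $\epsilon^{1+\alpha}\le t\epsilon$, so
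Theorem~\ref{lower} also gives $\mu_\epsilon(\rho<\epsilon^{1+\alpha})\to0$.
Finally, $\mu_\epsilon(\rho>\epsilon^{1-\alpha})\le V_2\epsilon^{2\alpha}$ by
Theorem~\ref{upper}.
\end{proof}

\begin{rem}
The linear dependence on $t$ in Theorem~\ref{lower} is optimal, as the Gaussian
stationary measure of $\mathrm dX=-X\dd t+\epsilon\dd B_t$ on $\R$ shows. The
lower bounds in \cite{LY} rely on the reverse inequality
$f\cdot\nabla W\ge-\kappa|\nabla W|^2$, stated without proof in Lemma~3.2
there. We do not need it, because Lemma~\ref{h}~i) uses the invariance of $\cA$
directly.
\end{rem}

\section{Entropy-dimension relationship}\label{ent}

The {\em differential entropy} of $\mu_\epsilon$ is
$\cH(\mu_\epsilon)=-\int u_\epsilon\log u_\epsilon\dd x$. The set $\cA$ is
{\em regular}, with {\em Minkowski dimension} $d$, if
\[
\lim_{r\to0}\frac{\log m(B(\cA,r))}{\log r}=n-d .
\]

\begin{thm}\label{entropy}
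For all small $\epsilon$,
\begin{equation}\label{vol}
\cH(\mu_\epsilon)\le\log m(B(\cA,\epsilon))+C .
\end{equation}
In particular, if $\cA$ is regular, then
$\displaystyle\liminf_{\epsilon\to0}
\frac{\cH(\mu_\epsilon)}{\log\epsilon}\ge n-d$.
\end{thm}

\begin{proof}
Take a maximal family of disjoint open balls of radius $\epsilon$ with centers
$y_1,\dots,y_N\in\cA$. They lie in $B(\cA,\epsilon)$, and by maximality
$\rho(x)\ge\min_i|x-y_i|-2\epsilon$. Hence
\[
Z:=\int e^{-\rho/\epsilon}\dd x
\le e^2N\epsilon^n\int e^{-|z|}\dd z\le C\,m(B(\cA,\epsilon)).
\]
Compare $u_\epsilon$ with the probability density $q=Z^{-1}e^{-\rho/\epsilon}$.
The inequality $\log s\le s-1$ gives
\[
-u_\epsilon\log u_\epsilon\le-u_\epsilon\log q+q-u_\epsilon .
\]
The right side is integrable by \eqref{first}. So $\cH(\mu_\epsilon)$ is well
defined in $[-\infty,\infty)$, and
\[
\cH(\mu_\epsilon)\le\log Z+\frac1\epsilon\int\rho\dd\mu_\epsilon
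\le\log Z+\sqrt{V_2}.
\]
This proves \eqref{vol}. Dividing by $\log\epsilon<0$ and letting
$\epsilon\to0$ gives the second assertion.
\end{proof}

\begin{rem}
Inequality \eqref{vol} does not require $\cA$ to be regular. Without that
assumption, c) holds with $d$ the upper Minkowski dimension of $\cA$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Arapostathis, A.~Biswas, and V.S. Borkar, \emph{Controlled equilibrium
selection in stochastically perturbed dynamics}, Ann. Probab. \textbf{46}
(2018), 2749--2799.

\bibitem{BKR}
V.I. Bogachev, N.V. Krylov, and M.~R\"ockner, \emph{On regularity of transition
probabilities and invariant measures of singular diffusions under minimal
conditions}, Comm. Partial Differential Equations \textbf{26} (2001),
2037--2080.

\bibitem{CT}
T.M. Cover and J.A. Thomas, \emph{Elements of information theory}, 2nd ed.,
Wiley, 2006.

\bibitem{DL}
R.J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport
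theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FW}
M.I. Freidlin and A.D. Wentzell, \emph{Random perturbations of dynamical
systems}, 2nd ed., Springer, 1998.

\bibitem{GZ}
P.W. Glynn and A.~Zeevi, \emph{Bounding stationary expectations of Markov
processes}, Markov Processes and Related Topics: A Festschrift for Thomas G.
Kurtz, IMS Collections, vol.~4, 2008, pp.~195--214.

\bibitem{HJLY}
W.~Huang, M.~Ji, Z.~Liu, and Y.~Yi, \emph{Integral identity and measure
estimates for stationary Fokker-Planck equations}, Ann. Probab. \textbf{43}
(2015), 1712--1730.

\bibitem{JSY}
M.~Ji, Z.~Shen, and Y.~Yi, \emph{Quantitative concentration of stationary
measures}, Physica D \textbf{399} (2019), 73--85.

\bibitem{LY}
Y.~Li and Y.~Yi, \emph{Systematic measures of biological networks, Part I:
Invariant measures and entropy}, arXiv:1601.00714 (2016).

\bibitem{RB}
Q.~Rebjock and N.~Boumal, \emph{Fast convergence to non-isolated minima: four
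equivalent conditions for $C^2$ functions}, arXiv:2303.00096 (2023).

\bibitem{RY}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd
ed., Springer, 1999.

\end{thebibliography}

\end{document}
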